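\documentclass[DIV9,a4paper,final]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hspace*{\fill}\ensuremath{\Box}}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\qed\medskip}

\newcommand{\gR}{\mathcal{R}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\Req}{\mathrel{\gR}}
\newcommand{\Leq}{\mathrel{\gL}}
\newcommand{\Jeq}{\mathrel{\gJ}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\autA}{\mathcal{A}}
\newcommand{\lab}{\operatorname{lab}}

\title{Optimal Algorithms for Syntactic Morphisms of Omega-Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  {\sffamily\bfseries Abstract.}
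  Fleischer and Kufleitner showed that a strongly recognizing morphism onto a
  semigroup with $n$ elements can be minimized in time
  $\bigO(n^2+|A|\,n\log n)$, where $A$ is the alphabet. We determine the exact
  complexity of this problem in their model. It is
  $\Theta\bigl(n^2(\log\log n/\log n)^2\bigr)$ for every fixed alphabet with at
  least two letters, and $\Theta(n^2)$ if the alphabet is unrestricted. We also
  remove the hypothesis of strong recognition: from any weakly recognizing
  morphism, the syntactic morphism can be computed in time polynomial in the
  input and linear in the output. Moreover, we answer both questions left open
  by Fleischer and Kufleitner. Conjugacy classes can be computed in linear
  time, and inclusion and strong recognition can be tested in time
  $\bigO(|A|\,n^2)$.
\end{abstract}

\section{Introduction}

Every $\omega$-regular language has a canonical recognizer, its syntactic
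morphism~\cite{Arnold85}. This makes finite semigroups attractive as a data
structure for such languages, because intermediate results can be reduced to a
unique smallest form. For B\"uchi automata, in contrast, even universality is
\textsf{PSPACE}-complete~\cite{SVW87}. A morphism $h\colon A^+\to S$ describes a
language by means of a set $P$ of linked pairs. In general this is called
\emph{weak} recognition, and it is \emph{strong} recognition if $P$ is closed
under conjugation. Throughout the paper we write $n=|S|$.

The starting point of our work is the paper of Fleischer and
Kufleitner~\cite{FK15}. Their main theorem states that, under strong
recognition, the syntactic morphism can be computed in time
$\bigO(n^2+|A|\,n\log n)$. They show that $\bigO(n^{2-\lambda})$ is impossible
for every $\lambda>0$, already over four letters. They also compute conjugacy
classes in almost linear time and test inclusion under weak recognition in time
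$\bigO(|A|\,n^3)$, and they ask whether linear time and $\bigO(|A|\,n^2)$,
respectively, can be achieved. They later proved that inclusion is
\textsf{NL}-complete~\cite{FK19} and that the passage from weak to strong
recognition can require $n2^{n-1}$ elements~\cite{FK16}. We are not aware of any
improvement of the three running times.

We show that the cost of minimization is governed by the number $d$ of regular
$\gJ$-classes of $S$. Our algorithm runs in time
\[
  \bigO\bigl(\min\{n^2,\; dn+|A|\,n\log n\}\bigr),
\]
see Theorem~\ref{thm:syntactic}. It uses Hopcroft's algorithm~\cite{Hopcroft71},
as in~\cite{FK15}, but avoids the quadratic initialization. Instead, it decides
from the bottom up which regular $\gJ$-classes are merged, and it needs to test
only one candidate per class. The idea of preparing a canonical coloring for
Hopcroft's algorithm in such a pass goes back to L\"oding's minimization of weak
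automata~\cite{Loding01}. Over a fixed alphabet we have
$d\in\bigO\bigl(n(\log\log n/\log n)^2\bigr)$, so the algorithm is subquadratic.
A matching lower bound holds for two letters, even for randomized algorithms
(Theorem~\ref{thm:optimal}).

Strong recognition turns out to be dispensable. If $h$ only weakly recognizes
the language and the syntactic semigroup has $m$ elements, then time
$\bigO\bigl(|A|\,n^2(m+n\log n)\bigr)$ suffices (Theorem~\ref{thm:weak}). Here we
work with the ultimately periodic words of the language, in the spirit of
Calbrix, Nivat and Podelski~\cite{CNP93}. Automata for these words can be
learned in polynomial time from membership and equivalence
queries~\cite{BLLS25}; our algorithm is direct and does not use learning.

We begin with the two questions from~\cite{FK15}. Both have a positive answer
(Theorems~\ref{thm:conjugacy} and~\ref{thm:inclusion}).

\section{Preliminaries}

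\paragraph{Finite semigroups.}

We refer to~\cite{Pin86,PP04} for background. Let $S^1$ be the finite semigroup
$S$ with a new identity adjoined. We fix an integer $\pi\ge1$ such that $s^\pi$
is idempotent for all $s\in S$. Green's preorders $\le_\gR$, $\le_\gL$ and
$\le_\gJ$ compare the ideals $sS^1$, $S^1s$ and $S^1sS^1$, and the corresponding
equivalences are $\gR$, $\gL$ and $\gJ$. A $\gJ$-class is \emph{regular} if it
contains an idempotent. Idempotents are ordered by $f\le e$ if $ef=fe=f$. We
use the following standard facts without further mention.
\begin{itemize}
  \item If $s\le_\gR t$ and $s\Jeq t$, then $s\Req t$. The relation $\gR$ is a
    left congruence. The dual statements hold for $\gL$. Within a $\gJ$-class,
    every $\gR$-class meets every $\gL$-class.
  \item If $e$ is idempotent and $y\in eSe$, then $y\Jeq e$ if and only if
    $y^\pi=e$. In particular, $f<e$ implies $f<_\gJ e$.
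  \item We have $(st)^\pi\Jeq(ts)^\pi$. If $e\Jeq f$ are idempotents, then
    $f=xy$ and $e=yx$ for some $x,y\in S$.
\end{itemize}
A pair $(s,e)\in S\times S$ is \emph{linked} if $se=s$ and $e^2=e$. Linked pairs
$(s,e)$ and $(t,f)$ are \emph{conjugate} if $sx=t$, $xy=e$ and $yx=f$ for some
$x,y\in S$. This is an equivalence relation, and it implies $s\Req t$ and
$e\Jeq f$.

\paragraph{Recognition by morphisms.}

Let $h\colon A^+\to S$ be a surjective morphism. We set $h(\varepsilon)=1$, and
in products we write $a$ for $h(a)$ if $a$ is a letter. Let $[s]=h^{-1}(s)$. For
a set $P$ of linked pairs, the language
$L=[P]=\bigcup_{(s,e)\in P}[s][e]^\omega$ is \emph{weakly recognized} by $h$. It
is \emph{strongly recognized} if $P$ can be chosen closed under conjugation. For
such a set $P$, we have $uv^\omega\in L$ if and only if
$(h(u)h(v)^\pi,h(v)^\pi)\in P$, see~\cite{PP04}. The languages $[P]$ are
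$\omega$-regular, so a non-empty difference of two of them contains a word of
the form $uv^\omega$.

Words $v,v'\in A^+$ are \emph{syntactically equivalent} if, for all
$u,y\in A^*$ and $z\in A^+$,
\begin{equation}\label{eq:arnold}
  uvyz^\omega\in L\Leftrightarrow uv'yz^\omega\in L
  \qquad\text{and}\qquad
  u(vy)^\omega\in L\Leftrightarrow u(v'y)^\omega\in L .
\end{equation}
This is a congruence. Its quotient map is the \emph{syntactic morphism}, and it
strongly recognizes $L$~\cite{Arnold85}.

The following lemma is a variant of~\cite[Lemma~5]{FK15}. Let
\[
  \widehat P=\{(t,z)\in S^1\times S\mid (tz^k,z^\pi)\in P\text{ for some }k\ge1\}.
\]

\begin{lemma}\label{lem:cuts}
  Let $u\in A^*$ and $v\in A^+$. Then $uv^\omega\in[P]$ if and only if there is
  a factorization $v=v_1v_2$ with $v_2\ne\varepsilon$ and
  $(h(uv_1),h(v_2v_1))\in\widehat P$.
\end{lemma}
\begin{proof}
  The condition is sufficient since
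  $uv^\omega=uv_1(v_2v_1)^k((v_2v_1)^\pi)^\omega$. Conversely, take a
  factorization of $uv^\omega$ which shows that it lies in $[s][e]^\omega$ for
  some $(s,e)\in P$. Two of its cuts behind the prefix $uv$ fall at the same
  position of $v$. Hence $s=h(uv_1(v_2v_1)^k)$ and $e=h(v_2v_1)^j$ for some
  $k,j\ge1$ and some factorization $v=v_1v_2$ with $v_2\neq\varepsilon$. As $e$
  is idempotent, $e=h(v_2v_1)^\pi$.
\end{proof}

\paragraph{Model of computation.}

As in~\cite{FK15}, a product in $S$ and a test of the form $(s,e)\in P$ take
constant time, and so does an access to a table indexed by pairs of elements.
Letters with the same image can be identified beforehand, so we assume
$|A|\le n$. Logarithms are to base~2.

Green's equivalences are obtained in time $\bigO(|A|\,n)$ from the strongly
connected components of the Cayley graphs. A topological sort also gives a
numbering $\rho$ of the $\gJ$-classes, called the \emph{rank}, such that
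$s<_\gJ t$ implies $\rho(s)<\rho(t)$. All powers $s^\pi$ can be tabulated in
time $\bigO(n)$: list $s,s^2,\dots$ until an element seen before appears, and
note that all listed elements have the same idempotent power.

Our lower bounds count tests of membership in $P$. They hold for randomized
algorithms with error probability at most $1/3$, by the following well-known
argument.

\begin{lemma}\label{lem:or}
  Let $P_1,\dots,P_\gamma$ be disjoint sets. An algorithm which distinguishes
  $P=\emptyset$ from each of the inputs $P=P_i$ makes more than $\gamma/4$
  membership tests in the worst case.
\end{lemma}
\begin{proof}
  Otherwise there is an $i$ such that the run on $\emptyset$ tests an element
  of $P_i$ with probability at most $1/4$. The probability of any given answer
  then differs by at most $1/4<1/3$ between the inputs $\emptyset$ and $P_i$.
\end{proof}

\section{Computing conjugacy classes}

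The algorithm in~\cite{FK15} merges classes in a disjoint-set data structure.
This can be avoided, since each class is a translate of one that is easy to
list. For an $\gR$-class $R$ containing an idempotent, let
$K_R=\{(t,f)\mid t\in R,\ f^2=f,\ t\Leq f\}$. For $x\in S^1$ and a set $K$ of
pairs, let $xK=\{(xt,f)\mid(t,f)\in K\}$.

\begin{lemma}\label{lem:translate}
  The conjugacy class of $(s,e)$ is $sK_R$, where $R$ is the $\gR$-class of $e$.
\end{lemma}
\begin{proof}
  Let $(t,f)\in K_R$, say $tq=e$ and $pt=f$ with $p,q\in S^1$. Put $y=fqe$.
  Then $ty=e$ and $yt=fqt=ptqt=pet=f$, so $(s,e)$ is conjugate to $(st,f)$.
  Conversely, let $xy=e$ and $yx=f$. Then $exy=e$, $yex=f$ and $exf=ex$. Thus
  $(ex,f)\in K_R$, and $(sx,f)=(s\,ex,f)\in sK_R$.
\end{proof}

\begin{theorem}\label{thm:conjugacy}
  Let $F$ be the set of linked pairs of $S$. The conjugacy classes can be
  computed in time $\bigO(|A|(n+|F|))$.
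\end{theorem}
\begin{proof}
  List the classes $K_R$, mark their elements and put the classes on a stack.
  When a class $K$ is taken from the stack, choose $(s,e)\in K$. For each letter
  $a$ such that $(as,e)$ is unmarked, compute $aK$, mark its elements and put it
  on the stack. By Lemma~\ref{lem:translate}, every set $aK$ is a conjugacy
  class and every class is reached. Each class $K$ is processed once, at cost
  $\bigO(|A|\,|K|)$.
\end{proof}

\section{Testing for inclusion and strong recognition}

Let $P$ and $Q$ be arbitrary sets of linked pairs. We want to decide whether
$[P]\subseteq[Q]$. If we take for $P$ the closure of $Q$ under conjugation, this
decides whether $h$ strongly recognizes $[Q]$.

We use a graph $\Gamma$ which describes the rotation of a period. Its vertices
are the pairs $(t,z)\in S\times S$ with $tz^\pi=t$. For all $a\in A$ and
$g\in S^1$ such that $(t,ag)$ is a vertex, it has the edge
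\[
  (t,ag)\xrightarrow{\ a\ }(ta,ga).
\]
The target is a vertex because $a(ga)^\pi=(ag)^\pi a$. There are
$\bigO(|A|\,n^2)$ edges. The projection $\varphi(t,z)=(t,z^\pi)$ maps edges to
edges with the same label, as one sees by replacing $g$ with $(ga)^{\pi-1}g$.
The \emph{value} of a walk is the image of its label under $h$. A walk from
$(t,z)$ to $(t',z')$ with value $x$ satisfies
\begin{equation}\label{eq:walk}
  tx=t'\qquad\text{and}\qquad zx=xz'.
\end{equation}
Let $G$ be the subgraph of $\Gamma$ induced by the linked pairs outside $Q$. A
non-empty closed walk in $G$ at $(s,f)$ is \emph{tight} if its value $x$
satisfies $x^\pi=f$.

\begin{lemma}\label{lem:closed}
  Consider a closed walk in $G$ at $(s,f)$ with label $v\ne\varepsilon$.
  \begin{enumerate}
    \item We have $f\le h(v)^\pi$.
    \item If the walk is tight and $v=v_1v_2$, then the vertex reached after
      $v_1$ is $(s\,h(v_1),h(v_2v_1)^\pi)$.
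    \item If the walk is tight, then there is a tight closed walk at every
      vertex of its strongly connected component.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $f_1=ag$ and $f_2=ga$ are idempotent, then $f_1a\Req f_1$ and
  $f_1\Jeq f_2$. Thus all idempotents in one component of $G$ are
  $\gJ$-equivalent. Moreover, $fx\Req f$ holds for the value $x$ of every walk
  in $G$ from $(s,f)$. Indeed, if the walk ends in $(t,f_1)$ and is extended by
  an edge with label $a$, then~\eqref{eq:walk} gives
  $fxa=xf_1a\Req xf_1=fx$.

  For $x=h(v)$ we also have $fx=xf$. So $fx$ lies in $fSf$ and is
  $\gJ$-equivalent to $f$. Hence $f=(fx)^\pi=fx^\pi=x^\pi f$, which proves~(1).

  For~(2), let $f'$ be the idempotent reached after $v_1$. Applying~(1) to the
  rotated walk gives $f'\le h(v_2v_1)^\pi\Jeq f\Jeq f'$, and equality follows.
  For~(3), take a closed walk at another vertex $(t,f')$ which contains the
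  given walk. Its value $x$ satisfies $f'\le x^\pi\le_\gJ f\Jeq f'$, so
  $x^\pi=f'$.
\end{proof}

\begin{lemma}\label{lem:tight}
  We have $[P]\not\subseteq[Q]$ if and only if $G$ has a tight closed walk at a
  vertex in $P$.
\end{lemma}
\begin{proof}
  Let $uv^\omega\in[P]\setminus[Q]$. By Lemma~\ref{lem:cuts}, we can choose $u$
  and $v$ such that $(h(u),h(v))\in P$. For $v=v_1v_2$, the pair
  $(h(uv_1),h(v_2vv_1))$ is linked. It is not in $Q$ since
  $uv^\omega=uv_1(v_2vv_1)^\omega$. These pairs form a tight closed walk with
  label $v$.

  Conversely, take a tight closed walk at $(s,f)\in P$. After repeating it, we
  may assume that its label $v$ satisfies $h(v)=f$. For $u\in[s]$ we have
  $uv^\omega\in[P]$. Let $v=v_1v_2$, $t=h(uv_1)$ and $z=h(v_2v_1)$. Then $tz=t$,
  and $(t,z^\pi)$ is a vertex of $G$ by Lemma~\ref{lem:closed}. Thus
  $(t,z)\notin\widehat Q$, and Lemma~\ref{lem:cuts} gives $uv^\omega\notin[Q]$.
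\end{proof}

It remains to recognize the components of $G$ that contain a tight walk.
Keeping track of the value during a graph search would cost another factor $n$.
Instead, we select a small family of closed walks and combine their values.

Let $C$ be a strongly connected component of $G$ with at least one edge, and
fix a vertex $r=(s,f)$ of $C$. For $c\in C$, let $\alpha_c$ and $\beta_c$ be the
values of some walks in $C$ from $r$ to $c$ and from $c$ to $r$, with
$\alpha_r=\beta_r=1$. Let $\Gamma_C$ be the subgraph of $\Gamma$ induced by
$\varphi^{-1}(C)$. For each vertex $p$ of $\Gamma_C$, choose a vertex $p^*$ whose
second component has least rank among the vertices reachable from $p$ in
$\Gamma_C$. Let $\lambda_p$ be the value of a walk in $\Gamma_C$ from $p$ to
$p^*$.

\begin{algorithm}[ht]
  \caption{Testing a component $C$ for a tight walk}\label{alg:tight}
  \begin{algorithmic}
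    \State $e\gets1$
    \ForAll{edges $p\xrightarrow{a}q$ of $\Gamma_C$}
      \State $y\gets\alpha_{\varphi(p)}\,a\,\lambda_q\,\beta_{\varphi(q^*)}$
      \State $e\gets(eye)^\pi$
    \EndFor
    \State accept if and only if $e=f$
  \end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:component}
  Algorithm~\ref{alg:tight} accepts if and only if there is a tight closed walk
  at $r$.
\end{lemma}
\begin{proof}
  Let $U$ be the semigroup of values of non-empty closed walks in $C$ at $r$.
  Walks in $\Gamma_C$ project to walks in $C$. So every element $y$ considered
  by the algorithm lies in $U$, and so does the final idempotent $e$. If $e=f$,
  we have found a tight walk.

  Now suppose that a tight walk exists, that is, $f\in U$, and that $e\ne f$. By
  Lemma~\ref{lem:closed}, all idempotents of $U$ lie above $f$. Choose a minimal
  idempotent $\hat e\in U$ with $f<\hat e\le e$. We first claim that
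  \begin{equation}\label{eq:stable}
    \hat e\,y\Req\hat e\qquad\text{for every $y$ considered by the algorithm.}
  \end{equation}
  When $y$ is processed, some $e_0$ is replaced by $e_1=(e_0ye_0)^\pi$. We have
  $e_1ye_0=(e_0ye_0)^{\pi+1}\Req e_1$ and hence $e_1y\Req e_1$. The idempotent
  only decreases afterwards, so $\hat ee_1=\hat e$. Multiplying by $\hat e$ on
  the left gives~\eqref{eq:stable}.

  Let $r=c_0,c_1,\dots,c_k=r$ be a walk in $C$ with label $a_1\cdots a_k$ and
  value $f$. Put $\sigma_j=h(a_{j+1}\cdots a_k)$ and
  $x_j=\hat e\,\alpha_{c_j}\sigma_j\,\hat e\in U$. Then $x_0=f$ and
  $x_k=\hat e$, so there is a $j$ with
  \[
    x_{j-1}<_\gJ\hat e\qquad\text{and}\qquad x_j\Jeq\hat e .
  \]
  Write $c=c_{j-1}$ and $a=a_j$. The minimality of $\hat e$ forces
  $x_{j-1}^\pi=f$. Thus the closed walk corresponding to the product
  $x_{j-1}=\hat e\,\alpha_c\,a\,\sigma_j\,\hat e$ is tight. Let $w$ be its label.
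  By Lemma~\ref{lem:closed}, the pairs $(s\,h(w_1),h(w_2w_1))$ with $w=w_1w_2$
  form a closed walk in $\Gamma_C$. This walk passes through $(s,x_{j-1})$. At
  the displayed letter $a$, it uses an edge $p\xrightarrow{a}q$ such that
  $\varphi(p)=c$ and the second component of $q$ is
  \[
    z=\sigma_j\,\hat e\,\alpha_c\,a .
  \]
  Let $z^*$ be the second component of $q^*$. Since $(s,x_{j-1})$ is reachable
  from $q$, we have $\rho(z^*)\le\rho(x_{j-1})<\rho(\hat e)$.
  By~\eqref{eq:walk}, $z\lambda_q=\lambda_qz^*$, and therefore
  $\rho(z\lambda_q)<\rho(\hat e)$.

  On the other hand, let $y=\alpha_c\,a\,\lambda_q\,\beta_{\varphi(q^*)}$ be the
  element belonging to this edge. Using~\eqref{eq:stable}, we get
  \[
    \hat e\,\alpha_{c_j}\cdot z\lambda_q\cdot\beta_{\varphi(q^*)}
    =x_j\,\hat e\,y\ \Req\ x_j\,\hat e=x_j\ \Jeq\ \hat e .
  \]
  Hence $\hat e\le_\gJ z\lambda_q$, a contradiction.
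\end{proof}

\begin{theorem}\label{thm:inclusion}
  Given sets $P$ and $Q$ of linked pairs, one can decide in time
  $\bigO(|A|\,n^2)$ whether $[P]\subseteq[Q]$, and whether $h$ strongly
  recognizes $[Q]$. Both problems require time $\Omega(n^2)$ already for
  $|A|=2$.
\end{theorem}
\begin{proof}
  Construct $\Gamma$ and the strongly connected components of $G$. Run
  Algorithm~\ref{alg:tight} on each component that has an edge and meets $P$.
  By Lemmas~\ref{lem:closed}, \ref{lem:tight} and~\ref{lem:component}, the
  inclusion fails if and only if one of these runs accepts.

  Two searches in $C$ give all $\alpha_c$ and $\beta_c$. To obtain $p^*$ and
  $\lambda_p$, go through the vertices by increasing rank of their second
  component, and start from each unvisited vertex a backward search through the
  unvisited vertices of its graph $\Gamma_C$. The graphs $\Gamma_C$ are
  disjoint, so the total time is linear in the size of $\Gamma$. For strong
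  recognition, we first compute the closure of $Q$ using
  Theorem~\ref{thm:conjugacy}.

  For the lower bound, let $h$ truncate the words over $\{a,b\}$ to their first
  $k$ letters. Then $n<2^{k+1}$, and each of the $4^k$ pairs $(t,e)$ of words of
  length $k$ is linked. The language $[t][e]^\omega$ is non-empty. It is not
  strongly recognized: for $e'\in\{a^k,b^k\}\setminus\{e\}$, the pair $(t,e')$
  is conjugate to $(t,e)$, but $t(e')^\omega\notin[t][e]^\omega$. So for both
  problems, Lemma~\ref{lem:or} applies to the singletons $\{(t,e)\}$.
\end{proof}

\section{Computation of the syntactic morphism}

In this section, $P$ is closed under conjugation and $L=[P]$. For infinite words
we write $\alpha\approx\beta$ if $u\alpha\in L\Leftrightarrow u\beta\in L$ for
all $u\in A^*$. For $z\in S^1$ and $s\in S$, the expression $zs^\omega$ stands
for any word $uv^\omega$ with $h(u)=z$ and $h(v)=s$. By strong recognition, it
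is well defined up to $\approx$. We have $(st)^\omega\approx s(ts)^\omega$ and
$(s^k)^\omega\approx s^\omega\approx ss^\omega$.

Define two congruences on $S$ by
\begin{align*}
  s\mathrel\theta t&\quad\text{if}\quad syz^\omega\approx tyz^\omega
    \text{ for all }y\in S^1,\ z\in S,\\
  s\equiv t&\quad\text{if}\quad s\mathrel\theta t\text{ and }
    (xsy)^\omega\approx(xty)^\omega\text{ for all }x,y\in S^1 .
\end{align*}
Let $\eta\colon S\to S/{\equiv}$ be the quotient map. By~\eqref{eq:arnold}, the
syntactic morphism is $\eta\circ h$.

Let $J_1,\dots,J_d$ be the regular $\gJ$-classes of $S$ in order of increasing
rank, and choose idempotents $e_i\in J_i$. Let $\chi_i(s)\in\{0,1\}$ indicate
whether $(se_i,e_i)\in P$, that is, whether $se_i^\omega\in L$. Finally, let
$\kappa(s)$ be the $\gJ$-class of $\eta(s^\pi)$ in the syntactic semigroup. Note
that $\kappa(st)=\kappa(ts)$. We first show that these colorings determine
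$\equiv$. Afterwards, we show how to compute $\kappa$ without knowing $\eta$.

\begin{lemma}\label{lem:periods}
  Let $p,q\in S$ be idempotents. Each of the following conditions implies
  $p^\omega\approx q^\omega$:
  \begin{enumerate}
    \item $\eta(p)\Req\eta(q)$;
    \item $p\mathrel\theta q$ and $\kappa(p)=\kappa(q)=\kappa(pq)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In the first case, $p\equiv qp$ and $q\equiv pq$. Hence
  $p^\omega\approx(qp)^\omega\approx q(pq)^\omega\approx qq^\omega\approx q^\omega$.
  In the second case, $\eta((pq)^\pi)$ is $\gR$-below $\eta(p)$ and lies in the
  same $\gJ$-class, so the two are $\gR$-equivalent. Likewise,
  $\eta((qp)^\pi)\Req\eta(q)$. The first case and $p\mathrel\theta q$ now give
  $p^\omega\approx(pq)^\omega\approx p(qp)^\omega\approx pq^\omega\approx qq^\omega\approx q^\omega$.
\end{proof}

\begin{lemma}\label{lem:colors}
  The relation $\theta$ is the coarsest congruence that preserves
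  $\chi_1,\dots,\chi_d$. The relation $\equiv$ is the coarsest congruence that
  preserves $\chi_1,\dots,\chi_d$ and $\kappa$.
\end{lemma}
\begin{proof}
  If $z^\pi\in J_i$, then $z^\pi=xy$ and $e_i=yx$ for some $x,y\in S$, and so
  $z^\omega\approx xe_i^\omega$. This proves the first claim.

  Clearly, $\equiv$ preserves all the colorings. Let $\simeq$ be any congruence
  that does. It is contained in $\theta$. If $s\simeq t$ and $x,y\in S^1$, then
  the idempotents $p=(xsy)^\pi$ and $q=(xty)^\pi$ satisfy
  $p\simeq q\simeq pq$. Lemma~\ref{lem:periods} gives
  $p^\omega\approx q^\omega$, and thus $s\equiv t$.
\end{proof}

The next lemma is a linear-time test for the equivalence of two comparable
idempotents. It only refers to values of $\kappa$ strictly below the larger one.

\begin{lemma}\label{lem:test}
  Let $f<e$ be idempotents. Then $e\equiv f$ if and only if
  \begin{enumerate}
    \item $e\mathrel\theta f$ and $e^\omega\approx f^\omega$,
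    \item $\kappa(fy)=\kappa(f)$ for all $y\in eSe$ with $y^\pi=e$, and
    \item $\kappa(fy)=\kappa(y)$ for all $y\in eSe$ with $y^\pi\ne e$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The conditions are necessary since $e\equiv f$ implies $y=ey\equiv fy$ for
  $y\in eSe$. Conversely, suppose that they hold. Let $x,z\in S^1$ and put
  $y=ezxe$. Then $(xez)^\omega\approx xy^\omega$ and
  $(xfz)^\omega\approx x(fy)^\omega$. It therefore suffices to show
  $p^\omega\approx q^\omega$ for $p=y^\pi$ and $q=(fy)^\pi$.

  Suppose that $p=e$. We have $q\le_\gR f$ and $\kappa(q)=\kappa(f)$, so
  $\eta(q)\Req\eta(f)$. By Lemma~\ref{lem:periods} and~(1),
  $q^\omega\approx f^\omega\approx e^\omega$.

  Suppose that $p\ne e$, that is, $y<_\gJ e$. We have $p\mathrel\theta q$
  by~(1) and $\kappa(p)=\kappa(q)$ by~(3). For all $u,v\in eSe$ with
  $u<_\gJ e$, condition~(3) gives
  \[
    \kappa(ufv)=\kappa(fvu)=\kappa(vu)=\kappa(uv).
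  \]
  So we can delete the factors $f$ from $pq=y^\pi(fy)^\pi$ one at a time without
  changing $\kappa$. Hence $\kappa(pq)=\kappa(p)$, and Lemma~\ref{lem:periods}
  applies.
\end{proof}

We represent $\kappa(s)$ by the \emph{label} $\lab(s)$, the least $j$ with
$\kappa(e_j)=\kappa(s)$. It only depends on the $\gJ$-class of $s^\pi$. To find
the label of $e_i$, a single application of the test is enough.

\begin{lemma}\label{lem:candidate}
  Suppose that $\lab(e_i)<i$. Then there is an idempotent $f<e_i$, and every
  such idempotent with maximal label satisfies $f\equiv e_i$.
\end{lemma}
\begin{proof}
  Let $e=e_i$ and $j=\lab(e)$. There are $x,y\in S^1$ with $e\equiv xe_jy$. The
  idempotent $f_0=(exe_jye)^\pi$ satisfies $f_0\le e$, $f_0\equiv e$ and
  $f_0\le_\gJ e_j$. Since $j<i$, we have $f_0\ne e$.

  Now let $f<e$ have maximal label. Then $\lab(f)\ge\lab(f_0)=j$. As
  $\eta(f)\le\eta(e)\Jeq\eta(e_j)$, we have $f\equiv(x'e_jy')^\pi$ for some
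  $x',y'\in S^1$. The right-hand side lies in one of $J_1,\dots,J_j$, so
  $\lab(f)=j$. Thus the comparable idempotents $\eta(f)$ and $\eta(e)$ are
  $\gJ$-equivalent, and they are equal.
\end{proof}

\begin{algorithm}[ht]
  \caption{Computing the syntactic semigroup}\label{alg:syntactic}
  \begin{algorithmic}
    \State compute the coarsest congruence $\theta$ that preserves
      $\chi_1,\dots,\chi_d$
    \For{$i=1,\dots,d$}
      \State $\lab(e_i)\gets i$
      \If{there is an idempotent $f<e_i$}
        \State choose such an $f$ with maximal label
        \If{$e_i$ and $f$ pass the test of Lemma~\ref{lem:test}}
          \State $\lab(e_i)\gets\lab(f)$
        \EndIf
      \EndIf
    \EndFor
    \State \Return the coarsest congruence that refines $\theta$ and preserves
      $\lab$
  \end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:syntactic}
  Let $S$ have $d$ regular $\gJ$-classes, and let $P$ be closed under
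  conjugation. The syntactic morphism of $[P]$ can be computed in time
  $\bigO(\min\{n^2,\ dn+|A|\,n\log n\})$.
\end{theorem}
\begin{proof}
  Algorithm~\ref{alg:syntactic} is correct by Lemmas~\ref{lem:colors},
  \ref{lem:test} and~\ref{lem:candidate}. Round $i$ only needs the labels of
  elements strictly $\gJ$-below $e_i$, and these are already known. The round
  takes time $\bigO(n)$. In particular, we check $e_i^\omega\approx f^\omega$ by
  testing $(ze_i,e_i)\in P$ and $(zf,f)\in P$ for all $z\in S^1$. Refining a
  partition of $S$ by a coloring takes time $\bigO(n)$ with radix sort. So
  everything except the two congruence computations takes time
  $\bigO((d+|A|)n)$.

  The coarsest congruence that preserves a coloring $c$ is found in time
  $\bigO(|A|\,n\log n)$ by running Hopcroft's algorithm on both Cayley graphs at
  once, as in~\cite{FK15}. It can also be found in time $\bigO(n^2)$. First,
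  refine by the colorings $s\mapsto c(sy)$ for all $y\in S^1$, and call the
  resulting coloring $c'$. Then refine by $s\mapsto c'(xs)$ for all $x\in S^1$.
\end{proof}

One representative per class provides constant-time multiplication and
acceptance tests in the quotient. So the output has the same format as the
input.

Next, we show that few generators force $d$ to be much smaller than $n$.

\begin{lemma}\label{lem:few}
  We have $d\in\bigO\bigl(n\,(|A|\log\log n/\log n)^2\bigr)$.
\end{lemma}
\begin{proof}
  For a regular $\gJ$-class $J$, consider the partial deterministic automaton
  whose states are the $\gL$-classes of $J$. The letter $a$ leads from the class
  of $s$ to the class of $sa$ if $sa\in J$. A word $w$ labels some path if and
  only if $h(w)\ge_\gJ J$. Necessity is clear. For sufficiency, write an
  idempotent of $J$ as $e=x\,h(w)\,y$. Then $ex$ and $ex\,h(w)$ both lie in $J$.
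  Since $h$ is onto, the automaton therefore determines $J$.

  Let $\ell=\lfloor\log n/(4|A|\log\log n)\rfloor$, where $n$ is large. Adding
  isolated states if necessary, we see that at most
  $(\ell+1)^{|A|\ell}\le n^{1/4}$ regular $\gJ$-classes have at most $\ell$
  $\gL$-classes. By symmetry, the same holds for $\gR$-classes. Every other
  regular $\gJ$-class has at least $(\ell+1)^2$ elements. Hence
  $d\le2n^{1/4}+n/(\ell+1)^2$.
\end{proof}

For the matching lower bound, we need many regular $\gJ$-classes that fit into a
small semigroup. Each class will encode an injective function in an automaton
with few states. The main task is to count the words that reveal only part of
this function.

Let $\ell\ge5$, $2\ell\le N\le4\ell$ and $k=\lceil\log\ell\rceil$. Fix a set
$X\subseteq\{0,1\}^k$ of $\ell$ \emph{addresses} and a set
$Y\subseteq\{0,1\}^{k+2}$ of $N$ \emph{codes}. There are $D=N!/(N-\ell)!$
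injections $f\colon X\to Y$. For each of them, we define a partial deterministic
automaton $\autA_f$ over $\{0,1,\#\}$. Its $\bigO(\ell)$ states are $p_x$ and
$q_y$ for the binary words with $|x|<k$ and $|y|\le k+2$. For $c\in\{0,1\}$, its
transitions are
\[
  p_x\cdot c=p_{xc}\ \text{ if }|xc|<k,\qquad
  p_x\cdot c=q_{f(xc)}\ \text{ if }xc\in X,\qquad
  q_{cy}\cdot c=q_y,\qquad
  q_\varepsilon\cdot\#=p_\varepsilon .
\]
The closed walks at $p_\varepsilon$ are labeled by the products of the
\emph{blocks} $xf(x)\#$ with $x\in X$. Let $w_f$ be a product of all $\ell$
blocks. This word fixes $p_\varepsilon$ in $\autA_f$, and it cannot be read
anywhere in $\autA_{f'}$ for $f'\ne f$.

\begin{lemma}\label{lem:small}
  The transition semigroup of the disjoint union of the automata $\autA_f$ has
  $\bigO(D\ell^2)$ elements.
\end{lemma}
\begin{proof}
  We only need to consider words that can be read in some $\autA_f$. There are
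  $\bigO(\ell^2)$ such words without $\#$. Every other one has the form
  $w=u\#w'v$, where $u$ and $v$ are binary words and $w'$ is a possibly empty
  product of blocks. These blocks define a partial injection $g$ from $X$ to
  $Y$. If $f$ does not extend $g$, then $w$ acts as the empty map on $\autA_f$.
  If $f$ extends $g$, then $w$ maps the state from which $u\#$ can be read, the
  \emph{start}, to the state $p_\varepsilon\cdot v$, the \emph{end}, provided
  that both exist. We count the possibilities for the start and the end as
  functions of $f$.

  Call an address \emph{missing} if $g$ is undefined on it, and let $\mu(g)$ be
  the number of missing addresses. Let $\tau(g)$ be the number of non-empty
  words that are suffixes of at least two missing addresses.

  If $|u|\le k+2$, then the start is $q_u$. Otherwise $u=x'y$ with $y\in Y$ and
  $x'\ne\varepsilon$, and the start is the state $p_{x''}$ with $f(x''x')=y$. If
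  $y$ is in the range of $g$, this state does not depend on $f$. If not, then
  $x'$ is a suffix of a missing address. Suppose that there is only one such
  address $x$. Then $w$ can be read in $\autA_f$ only if $f(x)=y$. So we may add
  $x\mapsto y$ to $g$, and we are in the previous case. After this adjustment,
  either the start is one of $\bigO(\ell)$ fixed states, or $u$ is one of
  $N\tau(g)$ words.

  The end does not depend on $f$ unless $v$ begins with a missing address. This
  leaves $\bigO(\ell\,(1+\mu(g)))$ possibilities for it. Altogether, the number
  of transformations is
  \[
    \bigO\Bigl(\ell^2\sum_g(1+\mu(g))(1+\tau(g))\Bigr).
  \]
  A partial injection with $\mu$ missing addresses has at least $\ell^\mu$ total
  extensions. Hence there are at most $\binom\ell\mu D/\ell^\mu\le D/\mu!$ such
  partial injections. Among them, all sets of $\mu$ missing addresses occur
  equally often. Two distinct random addresses agree in their last $j\ge1$
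  letters with probability at most $2^{k-j}/\ell\le2^{1-j}$. So the average of
  $\tau(g)$ is at most $2\binom\mu2\le\mu^2$. The sum is therefore bounded by
  $D\sum_{\mu\ge0}(1+\mu)(1+\mu^2)/\mu!\in\bigO(D)$.
\end{proof}

Following the idea of~\cite[Lemma~14]{FK15}, we now add many prefixes that are
linked to all of these classes. Let $\mathcal T_r$ be the automaton whose states
are the words of length at most $r$ over two new letters $\bar0$ and $\bar1$. A
barred letter is appended to the current state if its length is less than $r$.
All other transitions, including those for unbarred letters, are loops. The
states of length $r$ are called \emph{leaves}.

\begin{lemma}\label{lem:many}
  For every sufficiently large $n$, there is a morphism from $\{a,b\}^+$ onto a
  semigroup with at most $n$ elements and
  $\Omega\bigl(n^2(\log\log n/\log n)^2\bigr)$ conjugacy classes.
\end{lemma}
\begin{proof}
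  Choose $r$ with $D\ell^2\le2^r<2D\ell^2$. Let $\autA$ be the disjoint union of
  $\mathcal T_r$ and all $\autA_f$, with the barred letters undefined on the
  latter. The words containing a barred letter induce fewer than $2^{r+1}$
  transformations. So the transition semigroup $M$ of $\autA$ has
  $\bigO(D\ell^2)$ elements by Lemma~\ref{lem:small}.

  Call the five letters $c_0,\dots,c_4$, and let $\sigma$ be the encoding
  $c_i\mapsto a^ib$. Define an automaton over $\{a,b\}$ on the pairs $(p,i)$,
  where $p$ is a state of $\autA$ and $0\le i\le4$, by
  \[
    (p,i)\cdot a=(p,i+1)\ \text{ if }i<4,\qquad (p,i)\cdot b=(p\cdot c_i,0).
  \]
  Let $h\colon\{a,b\}^+\to S$ be its transition morphism. A word without the
  factor $a^5$ is of the form $a^i$ or $a^ib\,\sigma(w)\,a^j$ with $i,j\le4$.
  Hence $|S|\le25(|M|+1)+5\in\bigO(D\ell^2)$.

  For an injection $f$ and a leaf $t$, put $e_f=h(\sigma(w_f))^\pi$ and
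  $s_{t,f}=h(\sigma(t))\,e_f$. We claim that the $2^rD$ linked pairs
  $(s_{t,f},e_f)$ are pairwise non-conjugate. The element $s_{t,f}$ maps
  $(\varepsilon,0)$ to $(t,0)$, and no word leads from one leaf to another. So
  $s_{t,f}\Req s_{t',f'}$ implies $t=t'$. The element $e_f$ fixes a state of the
  component coming from $\autA_f$. For $f'\neq f$, the element
  $e_{f'}=e_{f'}^2$ is nowhere defined on this component, since it is the image
  of a word containing $b\,\sigma(w_{f'})$. So $e_f\Jeq e_{f'}$ implies $f=f'$.

  We thus have $\bigO(D\ell^2)$ elements and at least $D^2\ell^2$ conjugacy
  classes, where $\log D\in\Theta(\ell\log\ell)$. It remains to fit the
  parameters to $n$. Increasing $N$ by one at most doubles $D$. Raising $N$ from
  $2\ell$ to $4\ell$ multiplies $D$ by at least $2^\ell$, whereas passing from
  $(\ell,2\ell)$ to $(\ell+1,2\ell+2)$ multiplies it by $4\ell+2\le2^\ell$. So we
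  can choose $\ell$ and $N$ such that $|S|\le n$ and $D\ell^2\in\Theta(n)$. Then
  $\ell\in\Theta(\log n/\log\log n)$ and $D^2\ell^2\in\Theta(n^2/\ell^2)$.
\end{proof}

\begin{theorem}\label{thm:optimal}
  Consider the problem of computing the syntactic morphism from a morphism onto
  a semigroup with at most $n$ elements and a set $P$ closed under conjugation.
  \begin{enumerate}
    \item For every fixed alphabet with at least two letters, its worst-case
      complexity is $\Theta\bigl(n^2(\log\log n/\log n)^2\bigr)$.
    \item For unrestricted alphabets, its worst-case complexity is
      $\Theta(n^2)$. More precisely, for $1\le k\le r$ there are instances with
      $k+2$ letters, $n\in\Theta(2^r)$ and $d=2^k$ that require time
      $\Omega(dn)$.
  \end{enumerate}
  The upper bounds are deterministic, and the lower bounds also hold for
  randomized algorithms.
\end{theorem}
\begin{proof}
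  The upper bounds follow from Theorem~\ref{thm:syntactic} and
  Lemma~\ref{lem:few}. Suppose that $S$ has $\gamma\ge2$ conjugacy classes. For
  $P=\emptyset$, the syntactic semigroup is trivial. If $P$ is a single class,
  then $[P]$ is neither empty nor $A^\omega$, so the syntactic semigroup is
  non-trivial. By Lemma~\ref{lem:or}, $\Omega(\gamma)$ tests are needed.
  Together with Lemma~\ref{lem:many}, this proves~(1). Any additional letters
  are given the same image as $a$.

  For~(2), add isolated states $z_1,\dots,z_k$ to $\mathcal T_r$, on which the
  barred letters are undefined. Add letters $c_1,\dots,c_k$, where $c_i$ is
  undefined on $z_i$ and fixes all other states. The transition semigroup has
  $\Theta(2^r)$ elements. Its idempotents are the $2^k-1$ products of letters
  $c_i$, which are pairwise $\gJ$-inequivalent, and the $2^r$ leaves, which are
  left zeros and form one $\gJ$-class. Pairing leaves with products of letters
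  $c_i$ gives $2^r(2^k-1)$ pairwise non-conjugate linked pairs. The choice $k=r$
  yields $\Omega(n^2)$.
\end{proof}

\section{The syntactic morphism under weak recognition}

Now let $P$ be an arbitrary set of linked pairs and let $L=[P]$. The syntactic
semigroup need not be a quotient of $S$, and it can be exponentially
larger~\cite{FK16}. We enumerate it by means of a canonical description of its
elements that has quadratic size.

For $t,q\in S^1$, call a word $y\in A^*$ \emph{$(t,q)$-safe} if
$(t\,h(y_1),\,h(y_2)\,q\,h(y_1))\notin\widehat P$ for all factorizations
$y=y_1y_2$ with $y_2\ne\varepsilon$. For $u,y\in A^*$, $v\in A^+$ and $t=h(u)$,
Lemma~\ref{lem:cuts} shows that
\begin{equation}\label{eq:safe}
  u(vy)^\omega\notin L\iff
  v\text{ is }(t,h(y))\text{-safe and }y\text{ is }(t\,h(v),h(v))\text{-safe}.
\end{equation}
For $t,q,w\in S^1$, let $K(t,q,w)$ be the set of $(t,q)$-safe words $y$ with
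$h(y)=w$.

\begin{lemma}\label{lem:names}
  In time $\bigO(|A|\,n^3\log n)$, one can number the triples $(t,q,w)$ such
  that two of them get the same number if and only if their languages
  $K(t,q,w)$ are equal. Within the same time, one can determine which of these
  languages are empty.
\end{lemma}
\begin{proof}
  The set $\widehat P$ is computed in time $\bigO(n^2)$ by one backward search
  in the graph of $t\mapsto tz$ for each $z\in S$. Consider the partial
  deterministic automaton over $A\times S^1$ with the transitions
  \[
    (t,q,aw)\xrightarrow{\ (a,w)\ }(ta,qa,w)
    \qquad\text{whenever }(t,awq)\notin\widehat P .
  \]
  Its final states are the triples with third component $1$. The state $(t,q,w)$
  accepts exactly the words of $K(t,q,w)$ in which each letter is annotated with
  the image of the suffix behind it. The annotation is determined by the word.
  So two states are equivalent if and only if their languages $K$ are equal.

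  There are $\bigO(n^3)$ states and $\bigO(|A|\,n^3)$ transitions. A partial
  deterministic automaton with $\nu$ states and $\tau$ transitions can be
  minimized in time $\bigO(\tau\log\nu)$~\cite{VL08}. We apply this after adding
  an initial state with a transition on a fresh letter to every other state.
\end{proof}

For $v\in A^+$ and $t,w\in S^1$, let $K_v(t,w)=K(t\,h(v),h(v),w)$ if $v$ is
$(t,w)$-safe, and let $K_v(t,w)=\emptyset$ otherwise. Let $\theta$ be the
coarsest congruence on $S$ that preserves the coloring
$t\mapsto(K(t,1,w))_{w\in S}$. The \emph{signature} of $v$ consists of the
$\theta$-class of $h(v)$ and the table of all $K_v(t,w)$.

\begin{lemma}\label{lem:signature}
  Two words are syntactically equivalent if and only if they have the same
  signature.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:cuts}, we have $uz^\omega\notin L$ if and only if
  $z\in K(h(u),1,h(z))$. So the first condition in~\eqref{eq:arnold} holds for
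  all $u,y,z$ if and only if $h(v)\mathrel\theta h(v')$. By~\eqref{eq:safe},
  $K_v(h(u),w)$ is the set of all $y$ with $h(y)=w$ and $u(vy)^\omega\notin L$.
  So the second condition holds for all $u,y$ if and only if $K_v=K_{v'}$.
\end{proof}

\begin{theorem}\label{thm:weak}
  Let $P$ be any set of linked pairs, and let $m$ be the size of the syntactic
  semigroup of $[P]$. The syntactic morphism can be computed in time
  $\bigO\bigl(|A|\,n^2(m+n\log n)\bigr)$. The output consists of both Cayley
  graphs and a constant-time test for the accepting linked pairs.
\end{theorem}
\begin{proof}
  We first apply Lemma~\ref{lem:names} and compute $\theta$ as in the proof of
  Theorem~\ref{thm:syntactic}. Then we explore the right Cayley graph of the
  syntactic semigroup by breadth-first search, starting from the empty word. For
  one representative $v$ of each class, we store $h(v)$ and the table of pairs
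  $(t,w)$ for which $v$ is safe. The word $va$ is $(t,w)$-safe if and only if
  \[
    v\text{ is }(t,aw)\text{-safe}\qquad\text{and}\qquad
    (t\,h(v),\,aw\,h(v))\notin\widehat P .
  \]
  So the table and the signature of $va$ are obtained in time $\bigO(n^2)$. By
  Lemma~\ref{lem:signature}, the signature identifies the class of $va$.

  Each position of a signature takes at most $n+1$ values, which we renumber in
  advance as $0,\dots,n$. We keep the signatures in a compacted trie with an
  array of length $n+1$ at each branching node. A lookup or an insertion then
  takes time $\bigO(n^2)$, and the whole search takes time $\bigO(|A|\,n^2m)$.

  The left Cayley graph is filled in along the search tree in time
  $\bigO(|A|\,m)$, using $a(vb)=(av)b$. Finally, a linked pair with
  representatives $u$ and $v$ is accepting if and only if $v$ is not
  $(h(u),1)$-safe, and this is an entry of a stored table.
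\end{proof}

For B\"uchi automata, no algorithm is polynomial in the input size and $m$
unless $\mathsf{P}=\mathsf{PSPACE}$. Indeed, the language $A^\omega$ has $m=1$,
so such an algorithm would decide universality in polynomial time.

\section{Summary and Outlook}

We determined the complexity of minimizing strongly recognizing morphisms up to
a constant factor, both for fixed and for unrestricted alphabets, and we
extended the computation of the syntactic morphism to weak recognition. We also
gave a linear-time algorithm for conjugacy classes and an inclusion test that is
optimal over fixed alphabets.

Our bounds do not determine the exact complexity of minimization when the
alphabet grows more slowly than $\log n$. We also do not know whether the factor
$\log n$ in Theorem~\ref{thm:syntactic} is necessary, or whether the dependence
on $n$ in Theorem~\ref{thm:weak} can be reduced. Finally, the lower bounds for
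minimization concern the model of~\cite{FK15}, in which $P$ is accessed through
membership tests. It would be interesting to know whether near-linear time is
possible when $P$ is given as a short explicit list.

\end{document}
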